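# Sequential multiple testing with many streams: sharp expected sample sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent data streams are observed until a common stopping time, and each is then declared null or signal. We determine the optimal expected sample size, including its leading constant, when the number of streams, the number of signals, the number of tolerated mistakes and the error levels vary together. One explicit procedure attains it without knowing the number of signals. The result covers general monotone criteria on error counts, and false discovery and non-discovery rates. We also show that the pointwise notion of optimality used in the fixed-dimensional theory becomes unattainable, and for a fixed tolerance we locate exactly where this happens.

## 1. Introduction

**Previous results.** Suppose there are $J$ streams and the probability of $k$ or more mistakes must be at most $\alpha=e^{-L}$. Song and Fellouris [1] proved that, for fixed $J$ and $\alpha\to0$, the smallest expected sample size under the signal set $A$ is asymptotic to $L/\mathcal D_A$. Here $\mathcal D_A$ is the sum of the $k$ smallest Kullback–Leibler numbers of the streams. Their Sum-Intersection rule attains this for all $A$, and their Leap rule is similarly optimal for generalized familywise error rates.

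He and Bartroff [2] treated false discovery rates, and Xing [3] treated composite hypotheses with several tolerances at once. The sharpest result is that of Liu and Song [4], who proved optimality up to an additive $O(1)$. In these works $J$ is fixed or grows too slowly to affect the leading term.

Roy, De and Bhandari [5] let $J\to\infty$ in a two-group mixture at fixed levels, where the stopping time stays bounded. See also the conference paper [6], whose text was not available to me. For fixed sample sizes, sharp high-dimensional boundaries are known for recovery [7, 8] and for detection [9, 10].

Generalized error rates were designed for large $J$, and a theory with $J\to\infty$ is posed as an open problem in [1, §7].

**What is new.** We give such a theory. For identical testing problems with $s$ signals and $k\le\min(s,J-s)/4$, the optimal worst-case expected sample size as $\alpha\to0$ is asymptotic to
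$$
\max\Big\{F\Big(\log\frac{J-s}k+\frac Lk,\ \log\frac sk\Big),\ F\Big(\log\frac{J-s}k,\ \log\frac sk+\frac Lk\Big)\Big\}.\tag{1}
$$
There is no other restriction on how $J,s,k,\alpha$ vary. The function $F$ is explicit. For Gaussian means with Kullback–Leibler number $I$, it is $F(x,y)=(\sqrt x+\sqrt y)^2/I$.

Formula (1) is a special case of Theorem 1, which allows heterogeneous streams and general criteria. For fixed $J$, that theorem contains both main characterizations of [1] for i.i.d. observations. Theorem 3 treats false discovery rates, Theorem 4 is the impossibility result, and Theorem 5 treats the case of far fewer signals than tolerated mistakes.

**Scope.** The results are first-order and concern simple hypotheses of finitely many types. When the tolerance is exponentially large in the sample size, Theorem 1 requires each class of streams to be at least four times the tolerance. Theorem 5 fills only part of this gap. For example, the case $s\sim k=\sqrt J$ remains open.

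## 2. Setting and results

### Model

The streams are independent, each has i.i.d. observations, and each has one of $M$ known types. A *class* is a pair $g=(m,c)$, where $m$ is a type and $c=0$ (null) or $c=1$ (signal). Write $\bar g=(m,1-c)$.

A stream of class $g$ has observation density $f_g$ and law $P_g$. The densities $f_g$ and $f_{\bar g}$ are mutually absolutely continuous. Let $Y^g_j(n)=-Y_j^{\bar g}(n)$ be the log-likelihood ratio of $f_g$ to $f_{\bar g}$ from the first $n$ observations of stream $j$. We assume $0<I_g:=E_gY^g(1)<\infty$.

A configuration $A\subset[J]$ is a set of signals. It determines the law $P_A$ and the class sizes $N_g=N_g(A)$. A procedure is a possibly randomized stopping time $T$ together with a decision $D\subset[J]$. Let $\operatorname{err}(A,D)\in\mathbb Z_+^{2M}$ count the misclassified streams in each class. Operations on vectors are coordinatewise, $|v|=\sum_gv_g$, and $\mathbf 1_g$ is a unit vector.

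A *criterion* consists of upward-closed sets $B_1,\dots,B_r\subset\mathbb Z_+^{2M}\setminus\{0\}$ and levels $\alpha_i=e^{-L_i}\in(0,1)$. A procedure is *valid* if
$$P_C(\operatorname{err}(C,D)\in B_i)\le\alpha_i\qquad\text{for all }C\subset[J]\text{ and all }i.$$
Put $B=\bigcup_iB_i$. The *tolerance* is an integer $K\ge1$ such that $K\mathbf 1_g\in B$ for every $g$, and $a\in B_i$ implies $a\wedge K\in B_i$. The two criteria of [1] are:

* **Misclassification:** $B=\{a:|a|\ge k\}$, with $K=k\le J$.
* **Familywise errors:** $B_c=\{a:\sum_ma_{(m,c)}\ge k_c\}$ for $c=0,1$, with $K=k_0\vee k_1$.

Our benchmark is
$$N^*(A)=\inf_{\text{valid}}\ \max\{E_{A'}T:\ N_g(A')=N_g(A)\text{ for all }g\}.$$
A competitor may therefore be tuned to the true number of signals of each type. If every stream is its own type, $N^*(A)$ is the pointwise benchmark $N_A^*=\inf_{\text{valid}}E_AT$ of [1].

All limits are taken along arbitrary sequences of problems in which only $M$, $r$ and the densities are fixed.

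### The procedure

At time $n$, let $p_j^g$ be the $P_g$-distribution function of $Y^g(n)$, evaluated at $Y_j^g(n)$. For a candidate configuration $C$, let $p_{(1)}\le p_{(2)}\le\cdots$ be the values $p_j^g$ of the streams that $C$ puts in class $g$. Define
$$
q_g(C)=1\wedge\min_{1\le i\le N_g(C)}2^i\binom{N_g(C)}i p_{(i)}^{\,i},\qquad
\mathcal E_n(C)=(n+1)^{-2M-2}\prod_gq_g(C)^{-n/(n+1)}.
$$
Let $\ell_i(C,D)=\mathbf 1\{\operatorname{err}(C,D)\in B_i\}$. **Stop at the first time $n=T^*$ at which some $D$ satisfies**
$$\ell_i(C,D)\le\alpha_i\,\mathcal E_n(C)\qquad\text{for all }C\text{ and }i,\tag{2}$$
**and output such a $D$.** The same rule applies to any losses $\ell_i\in[0,1]$ with $\ell_i(C,C)=0$.

Condition (2) is the e-closure principle [11, 12], and $q_g$ is a statistic of Berk–Jones type [13]. The contribution here is the optimality of this combination.

For fixed $M$, condition (2) can be checked in time polynomial in $J$. Exchanging a member of $C$ for a non-member of the same type with a larger likelihood ratio cannot increase $\mathcal E_n(C)$. The same exchange applied to $D$ therefore preserves (2). So it suffices to try sets $D$ that are top-ranked within each type, against one extremal $C$ for each error vector.

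### The optimal time

For $x,y\ge0$ put
$$
\psi_g(\theta)=-\log E_ge^{-\theta Y^g(1)},\qquad
F_g(x,y)=\inf_{0<\theta<1}\frac{(1-\theta)x+\theta y}{\psi_g(\theta)}.
$$
This is the classical Hoeffding trade-off: to first order, $F_g(x,y)$ is the sample size of a single test with error $e^{-x}$ under $g$ and $e^{-y}$ under $\bar g$. Also put
$$\tilde N_g=N_g+K,\qquad u_g(a)=\log(\tilde N_g/a)\quad(1\le a\le K).$$

An integer vector $d\notin B$ with $0\le d\le N$ is a *witness at time $t$* if it satisfies the following two conditions.

**(W1)** $F_g\big(u_g(d_g+1),u_{\bar g}(d_{\bar g}+1)\big)\le t$ for all $g$.

**(W2)** Whenever $v\in\mathbb Z_+^{2M}$ satisfies $a:=d+v\in B_i$, $a\le K$ and $v_g\le N_{\bar g}-d_{\bar g}$ for all $g$, we have $\sum_{g:v_g>0}v_gc_g\ge L_i$. Here $c_g\ge0$ solves
$$F_g\big(u_g(a_g)+c_g,\ u_{\bar g}(b_g)\big)=t,\qquad b_g=a_g\vee(d_{\bar g}+1).$$

The solution $c_g$ exists by (W1) and Lemma 1 below, and it increases with $t$. Let $\tau=\tau(A)$ be the infimum of the times at which a witness exists.

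The vector $d$ counts streams that are given up, as in the Leap rule. The number $v_g$ counts streams of class $g$ that could be hiding in class $\bar g$, and $c_g$ is the cost in log-probability of hiding each one.

**Theorem 1.** *Procedure (2) is always valid. Suppose that $\tau\to\infty$ and that one of the following holds:*

* *(a) $N_g\ge4K$ for all $g$;*
* *(b) $K$ is bounded;*
* *(c) $\log K=o(\tau)$, and $E_ge^{\theta Y^g(1)}<\infty$ for all $g$ and some $\theta>0$.*

*Then*
$$E_AT^*\le(1+o(1))\,\tau,\qquad N^*(A)\ge\Big(1-\sum_i\alpha_i-o(1)\Big)\tau .$$
*In particular, $E_AT^*\sim N^*(A)\sim\tau$ if the levels tend to zero, however slowly.*

In the remaining statements $M=1$, the classes are $0$ and $1$, $F=F_0$ and $s=|A|$.

**Corollary 2.** *Let $4K\le\min(s,J-s)$. For misclassification, $\tau$ is asymptotic to (1). For familywise errors,*
$$
\tau\sim\max\Big\{F\Big(\log\frac{J-s}{k_0}+\frac{L_0}{k_0},\ \log\frac sK\Big),\ F\Big(\log\frac{J-s}K,\ \log\frac s{k_1}+\frac{L_1}{k_1}\Big)\Big\}.
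$$
*Each statement holds whenever its expression tends to infinity. For misclassification with $\alpha$ fixed and $J/k\to\infty$, we have $N^*(A)\sim(1-\alpha)\tau$.*

For example, take Gaussian streams with $U:=\log(J/k)\to\infty$, $\alpha\to0$ and $L=o(kU)$. The Sum-Intersection stopping time has the same law under every $A$. By (1) at $s=\lfloor J/2\rfloor$, its mean is at least $(4-o(1))U/I$ for any valid threshold. At $s=4k$, our procedure needs only $(1+o(1))U/I$.

**Theorem 3 (false discovery rates).** *Define validity by*
$$E_C\frac{|D\setminus C|}{|D|\vee1}\le\alpha,\qquad E_C\frac{|C\setminus D|}{|D^c|\vee1}\le\beta\qquad\text{for all }C,$$
*and use these two losses in (2). Put $\nu_0=\alpha s$, $\nu_1=\beta(J-s)$ and $\nu=\max(1,\nu_0,\nu_1)$. If $0<s<J$ and $\nu_0+\nu_1=o(\min(s,J-s))$, then*
$$
E_AT^*\sim N^*(A)\sim\max\Big\{F\Big(\log\frac{J-s}{\nu_0},\log\frac s\nu\Big),\ F\Big(\log\frac{J-s}\nu,\log\frac s{\nu_1}\Big)\Big\}.
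$$

The next theorem shows that passing from $N_A^*$ to a benchmark such as $N^*(A)$ is unavoidable.

**Theorem 4 (limits of pointwise optimality).** *Consider misclassification with $\alpha\to0$. If $U=\log(J/k)\to\infty$ and $L=O(kU)$, then*
$$\liminf\ \inf_{\rm valid}\ \max_A\ E_AT/N_A^*>1.$$
*For fixed $k$, valid procedures with $\max_AE_AT/N_A^*\to1$ exist if and only if $\log J=o(L)$. In that case $T^*$ is one of them.*

**Theorem 5 (few signals).** *Consider misclassification with $\alpha\to0$, $k\to\infty$, $s=o(k)$ and $U=\log(J/k)\to\infty$. Suppose $\Psi(\theta)=\log E_1e^{\theta Y^1(1)}$ is finite for some $\theta>1$. Put*
$$
\sigma=F(U,L/k)\ \text{ if }L\ge k,\qquad
\sigma=\sup_{0<\theta\le1}\frac{\theta U-\log(k/L)}{\Psi(\theta)}\ \text{ if }L<k.
$$
*If $\sigma\to\infty$, then $N^*(A)\sim\sigma$. This is attained by running (2) and rule (7) below in parallel, each at level $\alpha/2$. The combined procedure also satisfies the upper bound of Theorem 1.*

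For Gaussian streams with $k$ a power of $J$ and $L=J^{o(1)}$, the second expression is the Ingster–Donoho–Jin detection boundary [9].

## 3. One stream

**Lemma 1.**

*(i) $F_g$ is continuous, homogeneous of degree one and superadditive. Moreover $F_{\bar g}(y,x)=F_g(x,y)$, $F_g(x,0)=x/I_{\bar g}$ and $F_g(0,y)=y/I_g$. Hence $F_g$ is strictly increasing in each argument and comparable to $x+y$. For each $\varepsilon>0$ there is $\delta>0$ such that, for $t>0$,*
$$F_g(x,y)\le t\ \Longrightarrow\ F_g(x+\delta t,y+\delta t)<(1+\varepsilon)t.$$

*(ii) If $F_g(x,y)<n$, then $P_g(Y^g(n)\le y-x)\le e^{-x}$.*

*(iii) If $F_g(x,y)=n$, then $z_0:=(y-x)/n\in[-I_{\bar g},I_g]$. For each $\delta>0$ there is $\eta>0$ such that, for large $n$, all such $x,y$ and all $z\in[z_0+\delta,I_g]$,*
$$P_g(Y^g(n)\le nz)\ge e^{-x+\eta n}.$$

*Proof.* (i) The function $\psi_g$ is concave and vanishes at $0$ and $1$, with slopes $I_g$ and $-I_{\bar g}$ there. Also $\psi_{\bar g}(\theta)=\psi_g(1-\theta)$. This gives the three identities.

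As an infimum of linear functions, $F_g$ is homogeneous, superadditive, concave and upper semicontinuous. Concavity gives continuity in the interior. The bound $F_g(x,y)\ge x/I_{\bar g}+y/I_g$ gives continuity on the axes. The last claim is uniform continuity on a compact set, followed by scaling.

(ii) Choose $\theta$ with $n\psi_g(\theta)\ge x+\theta(y-x)$, and apply Markov's inequality to $e^{-\theta Y^g(n)}$.

(iii) By (i), $x\le nI_{\bar g}$ and $y\le nI_g$, which locates $z_0$. Let $R(z)=\sup_{0\le\theta\le1}(\psi_g(\theta)-\theta z)$. On $[-I_{\bar g},I_g]$, concavity shows that this is also the supremum over all real $\theta$. Cramér's theorem for half-lines [14, §2.2] therefore gives
$$n^{-1}\log P_g(Y^g(n)\le nz)\to-R(z)$$
on this interval. There $R$ is continuous and strictly decreasing, and the convergence is uniform by monotonicity. Finally, $F_g(x,y)=n$ implies $x\ge nR(z_0)$. ∎

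By (i), changing the arguments of $F_g$ by $o(F_g)$ changes its value by a factor $1+o(1)$. We use this without comment.

## 4. Validity and upper bounds

Under $P_C$, the p-values entering $\mathcal E_n(C)$ are independent and stochastically at least uniform. A union bound gives $P_C(p_{(i)}\le p)\le\binom{N_g(C)}ip^i$. Hence $P_C(q_g\le p)\le\sum_i2^{-i}p\le p$, and so $E_Cq_g^{-n/(n+1)}\le n+1$.

Independence across classes gives $E_C\mathcal E_n(C)\le(n+1)^{-2}$. By (2),
$$E_C\,\ell_i(C,D)\le\alpha_i\sum_{n\ge1}E_C\mathcal E_n(C)\le\alpha_i.$$
This proves error control in all our theorems. Termination is checked after the next lemma.

**Lemma 2.** *Fix $\varepsilon>0$. There are $\delta>0$ and $n_0$, depending only on $\varepsilon$ and the densities, with the following property. For $n\ge n_0$ and $\Lambda=e^{\delta n}$, there is an event $H_n$ with $P_A(H_n^c)\le12M/\Lambda$ on which the following holds.*

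*Let $d\le N\wedge K$. Let $D$ misclassify exactly the $d_g$ members of each class $g$ with the smallest $p_j^g$. Given $C$, let $w_g$ count the streams of true class $\bar g$ that $D$ classifies correctly and $C$ puts in class $g$. Then $\operatorname{err}(C,D)\le d+w$, and*
$$\log\mathcal E_n(C)\ge\sum_{g\in\Gamma}w_g(c_g+\delta n)$$
*for every nonempty set $\Gamma$ of classes and all reals $a_g,b_g\in[1,K]$, $c_g\ge0$ satisfying, for $g\in\Gamma$,*
$$
w_g\ge\frac{a_g}{2\Lambda},\qquad d_{\bar g}+w_g\ge\frac{b_g}{2\Lambda},\qquad F_g\big(u_g(a_g)+c_g,u_{\bar g}(b_g)\big)\le\frac n{1+\varepsilon}.
$$

*Proof.* Choose $\delta$ so that $F_g(x,y)\le n/(1+\varepsilon)$ implies $F_g(x+4\delta n,y+4\delta n)<n$.

Let $H_n$ be the event that, in every true class $g$ and for every $i$, the $i$th smallest $p_j^g$ exceeds $i/(\Lambda N_g)$. For large $n$,
$$P_A(H_n^c)\le2M\sum_{i\ge1}(e/\Lambda)^i\le12M/\Lambda.$$
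The inequality $\operatorname{err}(C,D)\le d+w$ follows from the definitions.

Fix $g\in\Gamma$ and put
$$x=u_g(a_g)+c_g+4\delta n,\qquad y=u_{\bar g}(b_g)+4\delta n,\qquad i=w_g-\lfloor w_g/\Lambda\rfloor.$$
At least $i$ of the $w_g$ relabelled streams have rank at least
$$d_{\bar g}+\lfloor w_g/\Lambda\rfloor+1\ge b_g/(2\Lambda^2)$$
in class $\bar g$. On $H_n$ they satisfy $p_j^{\bar g}>b_g/(2\Lambda^3N_{\bar g})\ge e^{-y}$. Lemma 1(ii) for $\bar g$ gives $Y_j^{\bar g}>x-y$. Lemma 1(ii) for $g$ then gives $p_j^g\le e^{-x}$.

Since $N_g(C)\le\tilde N_g+w_g$ and $i\ge w_g/2$, we have $N_g(C)/i\le6\Lambda\tilde N_g/a_g$. Therefore
$$q_g(C)\le\big(2e\,N_g(C)e^{-x}/i\big)^i\le\big(12e\,\Lambda^{-3}e^{-c_g}\big)^i\le e^{-i(c_g+2\delta n)}.$$
Now $c_g\le nI_{\bar g}$ and $i\ge(1-1/\Lambda)w_g$. So for large $n$,
$$-\tfrac n{n+1}\log q_g(C)\ge w_g\big(c_g+\tfrac32\delta n\big).$$
As $w_g\ge1$, the surplus $\delta n/2$ absorbs the factor $(n+1)^{-2M-2}$. The factors with $g\notin\Gamma$ are at least one. ∎

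Taking $d=0$, $a_g=b_g=1$ and $c_g=0$ shows that, in any fixed problem, $D=A$ satisfies (2) on $H_n$ for all large $n$. Hence $T^*<\infty$ almost surely.

**Proof of the upper bound in Theorem 1.** Let $n>(1+\varepsilon)\tau$, and let $d$ be a witness at time $n/(1+\varepsilon)$. Work on $H_n$, and take the decision $D$ of Lemma 2 for the vector $d'=d-\lfloor d/\Lambda\rfloor$.

Suppose $\operatorname{err}(C,D)\in B_i$. Then
$$a:=\big(d\vee(d'+w)\big)\wedge K\in B_i,$$
and $v:=a-d$ is nonnegative and nonzero.

We claim that $v_g\le N_{\bar g}-d_{\bar g}$. In case (a) this is automatic. In cases (b) and (c), eventually $K<\Lambda$, so $d'=d$ and $v_g\le w_g\le N_{\bar g}-d_{\bar g}$. Thus (W2) applies to $v$.

If $v_g\ge1$, then
$$w_g\ge v_g+\lfloor d_g/\Lambda\rfloor\ge\max(v_g,d_g/\Lambda)\ge a_g/(2\Lambda),\qquad d'_{\bar g}+w_g\ge(d_{\bar g}+1)/2.$$
Lemma 2, with the numbers $a_g,b_g,c_g$ from (W2), gives $\log\mathcal E_n(C)\ge L_i+\delta n$.

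So $D$ satisfies (2), and $P_A(T^*>n)\le12Me^{-\delta n}$. Summing over $n$ gives $E_AT^*\le(1+\varepsilon)\tau+O(1)$. ∎

We also need a bound that does not require (a)–(c).

**Lemma 3.** *Consider misclassification. Let $\Gamma_0$ be a set of classes such that $N_{\bar g}=o(k)$ for $g\notin\Gamma_0$. Suppose*
$$\sigma_0:=\max_{g\in\Gamma_0}F_g\big(u_g(k)+L/k,\,u_{\bar g}(k)\big)\to\infty.$$
*Then, eventually, $P_A(T^*>n)\le12Me^{-\delta n}$ for all $n\ge(1+\varepsilon)\sigma_0$. Hence $E_AT^*\le(1+o(1))\sigma_0$.*

*Proof.* Use Lemma 2 with $d=0$, $a_g=b_g=k$ and $c_g=L/k$. If $|C\triangle A|\ge k$, the set $\Gamma=\{g\in\Gamma_0:w_g\ge k/\Lambda\}$ has $\sum_\Gamma w_g\ge(1-o(1))k$. Since $L/k=O(n)$,
$$\log\mathcal E_n(C)\ge(1-o(1))(L+k\delta n)\ge L+\log2.\qquad∎$$

Both arguments have slack at least $\log2$, so their bounds persist when the levels in (2) are halved.

## 5. The lower bound

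Fix a procedure and a time $n$. Let $A$ be uniform among the configurations with class sizes $N$, and write $\mathbb P_N$ for the joint law of $A$ and the data. On $\{T\le n\}$, put $d=\operatorname{err}(A,D)$.

A change of measure to a single alternative, as in [1], does not capture the dependence on $J$. We instead sum over all ways of relabelling correctly classified streams.

For $v$ with $v_g\le N_{\bar g}$, put $N'_g=N_g+v_g-v_{\bar g}$ and
$$
W_v=\prod_g\Bigg[\frac{N_g'!}{N_g!}\binom{d_g+v_g}{v_g}^{-1}\sum_{S_g}\exp\Big(-\sum_{j\in S_g}Y_j^{\bar g}(n)\Big)\Bigg].
$$
Here $S_g$ ranges over the sets of $v_g$ correctly classified streams of class $\bar g$.

**Lemma 4.** *We have $\mathbb E_N[W_v;\,T\le n]\le1$. For a valid procedure, also*
$$\mathbb E_N[W_v;\,T\le n,\ d+v\in B_i]\le\alpha_i.$$

*Proof.* Moving each $S_g$ to class $g$ gives a configuration $C$ with class sizes $N'$ and $\operatorname{err}(C,D)=d+v$. The factorials form the ratio of the prior probabilities of $C$ and $A$. The exponentials form $dP_C/dP_A$ at time $n$.

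Given the data and the random seed, $D$ is fixed. Each $C$ with $\operatorname{err}(C,D)=a\ge v$ then arises from exactly $\prod_g\binom{a_g}{v_g}$ choices of $(A,S)$. So for every $\varphi\ge0$,
$$\mathbb E_N[W_v\,\varphi(d+v);\,T\le n]=\mathbb E_{N'}[\varphi(\operatorname{err});\ T\le n,\ \operatorname{err}\ge v].$$
Take $\varphi=1$ and $\varphi=\mathbf 1_{B_i}$. ∎

The next lemma supplies streams that are cheap to relabel. Fix $\delta>0$ and let
$$\pi_n=\max_gP_g\big(Y^g(n)>n(I_g+\delta)\big),$$
which tends to zero.

**Lemma 5.** *Fix a class $h$. Suppose either that $N_h\ge4K$, and put $\kappa=5$, or that $\log K=o(n)$ and $K\pi_n\to0$, and put $\kappa=5K$. With probability tending to one, the following holds simultaneously for all $x,y\ge0$ and integers $d,v$ such that*
$$F_h(y,x)=n,\quad 0\le d<K,\quad 1\le v\le K\wedge(N_h-d),\quad \tilde N_he^{-y}\ge d\vee v.$$
*The number $Q$ of members of class $h$ with $Y_j^h(n)\le x-y+2\delta n$ satisfies*
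$$Q-d\ge\max\big(v,\ \tilde N_he^{-y}/\kappa\big).$$

*Proof.* Let $Q(z)$ count the members with $Y_j^h(n)\le nz$. Consider the finite grid $\{I_h+\delta,I_h,I_h-\delta,\dots\}\cap[-I_{\bar h},\infty)$. By the Chebyshev and Markov inequalities, the following hold with probability tending to one:

* $Q(z)\ge EQ(z)/2$ at every grid point with $EQ(z)\ge n$;
* $Q(I_h+\delta)\ge N_h/2$ if $N_h\ge4K$, and $Q(I_h+\delta)=N_h$ otherwise.

Choose a grid point $z$ with $\delta\le z-(x-y)/n\le2\delta$. Then $Q\ge Q(z)$.

If $z\le I_h$, Lemma 1(iii) and $N_h\ge\tilde N_h/\kappa$ give
$$EQ(z)\ge\tilde N_he^{-y}e^{\eta n}/\kappa\ge\max(n,4\tilde N_he^{-y}).$$
Hence $Q-d\ge\tilde N_he^{-y}\ge v$.

If $z=I_h+\delta$ and $N_h\ge4K$, then $Q-d\ge N_h/2-K\ge\tilde N_h/5\ge K$.

In the remaining case, $Q-d=N_h-d\ge v\ge1\ge\tilde N_h/(5K)$. ∎

**Proof of the lower bound in Theorem 1.** Fix $\varepsilon\in(0,1)$ and put $n=\lfloor\tau/(1+3\varepsilon)\rfloor$. It suffices to show, uniformly over valid procedures, that
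$$\mathbb P_N(T\le n)\le\sum_i\alpha_i+o(1).\tag{3}$$

By Lemma 1(i), choose $\gamma>0$ such that

* $F_g(x,y)>n$ implies $x\vee y\ge\gamma n$;
* $F_g(x,y)\le(1+\varepsilon)n$ implies $F_g(x+\gamma n,y)<(1+2\varepsilon)n$.

Put $\delta=\varepsilon\min(\gamma,\min_gI_g)/8$. In cases (b) and (c) we have $\log K=o(n)$ and $K\pi_n\to0$; in case (c) the latter follows from Chernoff's bound. Put $\kappa=5$ in case (a) and $\kappa=5K$ otherwise.

*Step 1: an invisible class.* Call $g$ *invisible* if $N_g<K$ and $\log N_{\bar g}\ge(1+\varepsilon/2)nI_g$. Suppose such a class exists, so that we are in case (b) or (c). Let $N^+$ be obtained by moving $K$ streams from $\bar g$ to $g$.

Move them one at a time, each chosen uniformly from the $m\ge N_{\bar g}/2$ remaining streams. Conditionally on the current configuration, one move multiplies the data density by $m^{-1}\sum_je^{Y_j^g(n)}$. Truncate each exponent at $n(I_g+\delta)$ and bound the variance of the truncated sum. This shows that the factor differs from one in $L^1$ by at most
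$$2\pi_n+\big(e^{n(I_g+\delta)}/m\big)^{1/2}=o(1/K).$$
So the data laws under $N$ and $N^+$ are at total variation distance $o(1)$.

Under $N^+$, with probability $1-o(1)$, every member of class $g$ has $Y_j^g(n)\le n(I_g+\delta)$. If also $T\le n$ and $d\notin B$, then one of these members is correctly classified. In that case
$$W_{\mathbf 1_{\bar g}}\ge N_{\bar g}\,e^{-n(I_g+\delta)}/(4K^2)\to\infty.$$
Lemma 4 gives $\mathbb P_{N^+}(T\le n,\ d\notin B)\to0$, and (3) follows. From now on, assume that no class is invisible.

*Step 2: a bound on $W_v$.* Let $G$ be the event of Lemma 5 for all classes, and work on $G\cap\{T\le n,\ d\notin B\}$. Let $a=d+v\le K$ with $v_g\le N_{\bar g}-d_{\bar g}$. For each $g$ with $v_g\ge1$, suppose that
$$F_g(x_g,y_g)=n,\qquad y_g\le u_{\bar g}(d_{\bar g}\vee v_g).$$
We claim that
$$\log W_v\ge\sum_{g:v_g\ge1}v_g\big(u_g(a_g)-x_g-3\delta n\big).\tag{4}$$

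If $v_g>v_{\bar g}$, the factorials for $g$ and $\bar g$ contribute at least $((N_g+1)/N_{\bar g})^{v_g-v_{\bar g}}$. Since $N_g+1\ge\tilde N_g/\kappa$, all the factorials together contribute at least
$$\prod_g\big(\tilde N_g/(\kappa\tilde N_{\bar g})\big)^{v_g}.$$
By Lemma 5, class $\bar g$ has $m\ge\max(v_g,\tilde N_{\bar g}e^{-y_g}/\kappa)$ correctly classified streams with $Y_j^{\bar g}\le x_g-y_g+2\delta n$. Restrict $S_g$ to these streams and use
$$\binom m{v_g}\Big/\binom{a_g}{v_g}\ge\Big(\frac m{3a_g}\Big)^{v_g}.$$
Multiplying these bounds gives (4), because $3\kappa^2\le e^{\delta n}$ eventually.

*Step 3: the ways in which $d$ fails to be a witness.* Suppose first that (W1) fails at time $(1+\varepsilon)n$. Thus $F_g(X,Z)>(1+\varepsilon)n$ for some $g$, where $X=u_g(d_g+1)$ and $Z=u_{\bar g}(d_{\bar g}+1)$. By symmetry we may assume $X\ge Z$, so $X\ge\gamma n$.

We have $N_{\bar g}>d_{\bar g}$. Otherwise $N_{\bar g}<K$ and $Z=o(n)$, and Lemma 1(i) would make $\bar g$ invisible. Apply (4) with $v=\mathbf 1_g$ and $(x_g,y_g)=n(X,Z)/F_g(X,Z)$. This gives
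$$W_{\mathbf 1_g}\ge e^{\varepsilon\gamma n/2-3\delta n}\ge e^{\delta n}.$$

Suppose instead that (W1) holds at time $(1+\varepsilon)n$. Since $t:=(1+2\varepsilon)n<\tau$, condition (W2) fails at time $t$. So some admissible $v$ has $d+v\in B_i$ and $\sum v_gc_g<L_i$. By the choice of $\gamma$, each $c_g\ge\gamma n$. Apply (4) with
$$(x_g,y_g)=\big(u_g(a_g)+c_g,\ u_{\bar g}(b_g)\big)/(1+2\varepsilon).$$
Then $u_g(a_g)-x_g\ge-c_g+\varepsilon\gamma n/2$, and therefore
$$W_v\ge\alpha_ie^{\delta n|v|}.$$

Lemma 4, Markov's inequality and a union bound now give
$$\mathbb P_N(G,\ T\le n,\ d\notin B)\le2Me^{-\delta n}+r\sum_{v\ne0}e^{-\delta n|v|}\to0.$$
Since $\mathbb P_N(d\in B,\ T\le n)\le\sum_i\alpha_i$, this proves (3). ∎

For later use, note that the proof used validity only at configurations $C$ with
$$|N_g(C)-N_g|\le K\quad\text{for all }g.\tag{5}$$

## 6. Proofs of Corollary 2 and Theorems 3 and 4

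**Proof of Corollary 2.** For misclassification, set $k_0=k_1=k$ and $L_0=L_1=L$.

Every witness has $d_g<k_g$. Taking $v=(k_g-d_g)\mathbf 1_g$ in (W2) forces $c_g\ge L_g/k_g$. Since $b_g\le K$,
$$\tau\ge\max_gF_g\big(u_g(k_g)+L_g/k_g,\ u_{\bar g}(K)\big).\tag{6}$$

Conversely, fix $\eta\in(0,1/4)$, and put $d_g=\lfloor\eta k_g\rfloor$ and
$$t=\max_gF_g\Big(u_g(k_g)+\log\frac1\eta+\frac{L_g}{(1-2\eta)k_g},\ u_{\bar g}(K)+\log\frac1\eta\Big).$$
Condition (W1) is symmetric in $g$ and $\bar g$. It holds at time $t$, as one sees by choosing $g$ with $k_{\bar g}=K$.

In (W2), every $g$ with $v_g>0$ has $a_g\ge\eta k_g$ and $b_g\ge\eta K$. Hence $c_g\ge L_g/((1-2\eta)k_g)$. For familywise errors, $a\in B_g$ implies $v_g\ge(1-\eta)k_g$. For misclassification, $a\in B$ implies $|v|\ge(1-2\eta)k$. So $d$ is a witness at time $t$.

Letting $\eta\to0$ slowly shows that (6) is asymptotically an equality. Both formulas follow because $\tilde N_g\asymp N_g$.

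Finally, let $\alpha$ be fixed and put $\alpha'=\alpha/\log(J/k)$. With probability $\alpha-\alpha'$, stop at time one. Otherwise run (2) at level $\alpha'$. This procedure is valid, and (1) is asymptotically unchanged by the new level. Its expected sample size is at most $(1-\alpha+o(1))\tau$, which matches Theorem 1. ∎

**Proof of Theorem 3.** Let $\sigma$ be the claimed expression. It tends to infinity because $N_g/\nu_g\to\infty$.

*Upper bound.* Let $n\ge(1+2\varepsilon)\sigma$. Apply Lemma 2 with
$$K=\lceil\nu\rceil,\quad d_g=\lfloor\nu_g/\Lambda\rfloor,\quad a_g=1\vee\nu_g,\quad b_g=K,\quad c_g=\log(a_g/\nu_g).$$
The condition on $F_g$ in that lemma holds eventually. Since $|D|\ge s/2$ and $|D^c|\ge(J-s)/2$, the loss for class $g$ divided by its level is at most $2(d_g+w_g)/\nu_g$.

If $w_g\le\nu_g/\Lambda$, this ratio is at most $4/\Lambda\le(n+1)^{-4}\le\mathcal E_n(C)$.

Otherwise $w_g\ge a_g/\Lambda$ and $d_{\bar g}+w_g\ge\nu/\Lambda\ge K/(2\Lambda)$. Lemma 2 with $\Gamma=\{g\}$ gives
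$$\mathcal E_n(C)\ge(\Lambda a_g/\nu_g)^{w_g}\ge4w_g/\nu_g\ge2(d_g+w_g)/\nu_g.$$
So (2) holds on $H_n$. Summing over $n$ gives $E_AT^*\le(1+o(1))\sigma$.

*Lower bound.* Choose $\xi\to\infty$ so slowly that $\log\xi=o(\sigma)$ and $\xi(\nu_0+\nu_1)=o(N_0\wedge N_1)$. Put $k_g=\lceil\xi\nu_g\rceil$ and redefine $K=k_0\vee k_1$. Eventually either $K=1$ or $4K\le N_0\wedge N_1$. Pass to a subsequence on which one of these holds.

At a configuration satisfying (5), making $k_g$ errors in class $g$ incurs a loss of at least $k_g/(3N_{\bar g})$. By Markov's inequality, a valid procedure therefore controls the familywise errors there at levels
$$\alpha_g=3\nu_g/k_g\le3/\xi\to0.$$
Theorem 1 gives $N^*(A)\ge(1-o(1))\tau$, where $\tau$ belongs to this familywise criterion. Inequality (6) applies; when $K=1$ it needs only $N_{\bar g}\ge1$.

Considering $k_g=1$ and $k_g\ge2$ separately, we get
$$u_g(k_g)+L_g/k_g\ge\log(N_g/\nu_g)-\log(3\xi).$$
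Also $u_{\bar g}(K)\ge\log(N_{\bar g}/\nu)-\log(2\xi)$. Hence $\tau\ge(1-o(1))\sigma$. ∎

**Proof of Theorem 4.** Given $A$, declare $A$ and $A^c$ to be two types with the same densities. This *split problem* has the same valid procedures, and its benchmark at $A$ is exactly $N_A^*$.

Let $|A|=\lfloor J/2\rfloor$. Apply Lemma 3 to the split problem, with $\Gamma_0$ consisting of its two empty classes. This gives
$$N_A^*\le(1+o(1))\sigma_0,\qquad\sigma_0=\max\{F(L/k,U),F(U,L/k)\}=O(U).$$
By Theorem 1 and Corollary 2, every valid procedure has some $A$ of this size with
$$E_AT\ge(1-o(1))\max\{F(U+L/k,U),F(U,U+L/k)\}.$$
By superadditivity, this maximum is at least $\sigma_0+U/(I_0\vee I_1)$. This proves the first claim. Passing to a subsequence gives the "only if" statement.

Now let $k$ be fixed and $\log J=o(L)$. In both the original and the split problem, every $u_g$ is $o(L)$. So $c_g=tI_{\bar g}+o(L)$ for $t\asymp L$. It follows that $d=0$ is a witness at some time $(1+o(1))L/\mathcal D_A$.

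Conversely, suppose the sum $\mathcal D_A$ uses $n_g$ streams of class $g$. Given a witness $d$ at time $t$, take $v_g=\min\{(n_{\bar g}-d_{\bar g})_+,\,k-d_g\}$. Then $d+v\in B$. Since $c_g\le tI_{\bar g}$, condition (W2) gives $t\mathcal D_A\ge L$.

Both problems therefore have $\tau\sim L/\mathcal D_A$ along every sequence of sets $A$. Theorem 1(b) gives $E_AT^*\sim N_A^*$, uniformly in $A$. ∎

## 7. Proof of Theorem 5

Write $\lambda=Y^1(n)$ and $\omega=\log(k/L)$. The ratio $\Psi(\theta)/\theta$ decreases to $I_1$ as $\theta\downarrow0$. We pass to subsequences when distinguishing cases.

**The second rule.** Put
$$\varphi_j=1\wedge e^{\lambda_j-U},\qquad\mu_c=E_c\varphi,\qquad L^{(n)}=L+\log\big(2(n+1)^2\big).$$
Stop and output $D=\emptyset$ if
$$\sum_j\varphi_j\le J\mu_0+k(\mu_1-\mu_0)-2\sqrt{k\mu_1L^{(n)}}.\tag{7}$$
This decision is wrong only if $|C|\ge k$. The sum is stochastically increasing in $|C|$, so it suffices to consider $|C|=k$.

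Since $E_0\varphi^2\le e^{-U}\mu_1$, we have $\sum_jE_C\varphi_j^2\le2k\mu_1$ whenever $|C|\le k$. For independent nonnegative variables, the inequality $e^{-z}\le1-z+z^2/2$ for $z\ge0$ gives
$$P\Big(\sum(\varphi_j-E\varphi_j)\le-x\Big)\le\exp\Big(-\frac{x^2}{2\sum E\varphi_j^2}\Big).$$
The error probability is thus at most $\sum_ne^{-L^{(n)}}\le\alpha/2$.

**Upper bound.** Lemma 3 with $\Gamma_0=\{1\}$ gives the bound $(1+o(1))F(U,L/k)$. This is asymptotic to $\sigma$ if $L\ge k$. It is also asymptotic to $\sigma$ if $0<\omega=o(U)$, since both are then asymptotic to $U/I_1$. So assume $\omega\ge\gamma U$ for some $\gamma\in(0,1)$.

Let $\theta$ minimize $n\Psi(\theta)-\theta U$ over $[0,1]$. Let $E^\theta$ denote expectation under $P_1$ tilted by $e^{\theta\lambda}$. Then
$$\mu_1=e^{n\Psi(\theta)-\theta U}\,E^\theta\min\big(e^{-\theta(\lambda-U)},\,e^{(1-\theta)(\lambda-U)}\big).$$
The first-order condition for $\theta$, including at the endpoints, shows that the minimum is at least $e^{-|\lambda-E^\theta\lambda|}$. By Jensen's inequality,
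$$\log(k\mu_1/L)\ge n\Psi(\theta)-\theta U+\omega-O(\sqrt n).$$

Let $(1+\varepsilon)\sigma\le n\le2U/I_1$. The quantity $n\Psi(\theta)-\theta U+\omega$ is at least $\gamma U/2$ if $\theta\le\gamma/2$. Otherwise it is at least $(n-\sigma)\Psi(\gamma/2)$. Hence $k\mu_1\ge Le^{\eta n}$ for some constant $\eta>0$.

Next,
$$\mu_0\le\mu_1/4+e^{-U}P_1(\lambda<\log4),\qquad\mu_1\ge e^{-U}P_1(\lambda\ge0).$$
So $\mu_0\le\mu_1/2$ for large $n$. The threshold in (7) therefore exceeds the $P_A$-mean of the sum by at least $k\mu_1/4$. By Chebyshev's inequality, (7) fails with probability at most $32e^{-\eta n}$.

For $n>2U/I_1$, use the tail bound of Lemma 3. Summing over $n$ bounds the expected sample size by $(1+\varepsilon)\sigma+O(1)$.

**Lower bound for $L\le k$.** In this part let $\sigma$ denote the supremum in the theorem, which equals $U/I_1$ when $L=k$.

Choose $\theta_0\in(0,1)$ with $\Psi(\theta_0)/\theta_0\le(1+\varepsilon)I_1$. Some $\theta\in[\theta_0,1]$ then has $(\theta U-\omega)/\Psi(\theta)\ge\sigma/(1+\varepsilon)$. For $n=\lfloor\sigma/(1+2\varepsilon)\rfloor$, it follows that
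$$n\Psi(\theta)-\theta U+\omega\to-\infty.$$

Let $P'$ be the law of the first $n$ observations after each null is independently turned into a signal with probability $\rho=8k/(J-s)$. Put $z=\rho(e^\lambda-1)$. For $z\ge-1/2$ we have $z-\log(1+z)\le|z|^{1+\theta}$. Hence
$$\operatorname{KL}(P_A\|P')=(J-s)E_0[z-\log(1+z)]=O\big(ke^{n\Psi(\theta)-\theta U}\big)=o(L).$$

Let $Z=\{T\le n,\ |D|<s+k\}$. With probability at least $1-e^{-2k}$, at least $2k$ signals are added, and then $Z$ implies at least $k$ mistakes. So $P'(Z)\le2\alpha$. Data processing gives
$$P_A(Z)(L-\log2)\le o(L)+\log2.$$
Also $P_A(|D|\ge s+k)\le\alpha$. Thus $P_A(T\le n)\to0$, which proves the bound.

**Lower bound for $L\ge k$.** A valid procedure is also valid at level $e^{-k}$. The previous part therefore gives $N^*(A)\ge(1-o(1))U/I_1$. This suffices if $L/k=o(\sigma)$, so assume $L/k\ge\gamma\sigma$ for some $\gamma>0$.

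For $\varepsilon\in(0,1)$ put
$$n=\lfloor\sigma/(1+\varepsilon)\rfloor,\qquad(x,y)=(n/\sigma)(L/k,U),\qquad\delta=\varepsilon\gamma/8.$$
Apply Lemma 5 to class $0$. Except with probability $o(1)$, on $\{T\le n,\ d\notin B\}$ there are at least $\max(k,Je^{-y}/5)$ correctly classified nulls with $Y_j^0\le x-y+2\delta n$. For $v=k\mathbf 1_1$ this gives
$$W_v\ge\frac{k!}{J^k}\,4^{-k}\Big(\frac{Je^{-y}}{5k}\Big)^ke^{-k(x-y+2\delta n)}\ge e^{-k(x+3\delta n)}\ge\alpha e^{\delta nk}.$$
Since $d+v\in B$, Lemma 4 gives $\mathbb P_N(T\le n)\to0$. Letting $\varepsilon\to0$ completes the proof. ∎
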